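\documentclass[reqno,twoside]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hyp}[theorem]{Hypothesis}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence rates in nonautonomous parabolic problems]{Convergence rates in nonautonomous parabolic problems with bounded and unbounded diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

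\begin{abstract}
For Kolmogorov equations with time periodic coefficients and bounded diffusion, Lorenzi, Lunardi and Zamboni proved that the rate of convergence to equilibrium in $L^p$, $p\ge2$, equals the decay rate of the gradient. We prove this in the optimal range $1<p<\infty$, for coefficients that need not be periodic or differentiable. In the strictly dissipative case we also remove the boundedness of the diffusion, by proving unweighted Poincar\'e inequalities for the evolution system of measures. Counterexamples show that weak dissipativity tolerates no growth of the diffusion, however slow, and that exponential decay of the gradient alone does not imply exponential convergence.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the operators
\[
\A(t)\varphi(x)=\tr\big(Q(t,x)D^2\varphi(x)\big)+\la b(t,x),\nabla\varphi(x)\ra,\qquad t\in\R,\ x\in\R^d,
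\]
where $Q\ge\eta_0I$ for some $\eta_0>0$, and both $Q$ and $b$ may be unbounded. In the presence of a Lyapunov function, Kunze, Lorenzi and Lunardi \cite{KLL} constructed the Markov evolution operator $P(t,s)$ that solves $D_tu=\A(t)u$, and a tight \emph{evolution system of measures}, that is, a tight family of probability measures $\mu_t$ such that
\[
\int_{\R^d}P(t,s)\varphi\,d\mu_t=\int_{\R^d}\varphi\,d\mu_s=:m_s\varphi,\qquad t>s,\ \varphi\in C_b(\R^d).
\]
Let $\|\cdot\|_{p,t}$ be the norm of $L^p(\R^d,\mu_t)$. We denote by $A_p$ and $B_p$ the sets of the numbers $\omega\in\R$ for which there is a constant $M$, respectively $N$, such that
\begin{align}
\|P(t,s)\varphi-m_s\varphi\|_{p,t}&\le Me^{\omega(t-s)}\|\varphi\|_{p,s},&& t>s,\ \varphi\in C_b(\R^d),\label{Ap}\\
\|\nabla P(t,s)\varphi\|_{p,t}&\le Ne^{\omega(t-s)}\|\varphi\|_{p,s},&& t\ge s+1,\ \varphi\in C_b(\R^d).\label{Bp}
\end{align}
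Their infima are $\omega_p$ and $\gamma_p$. The first is the rate of convergence to equilibrium, and the second is the one that can be estimated from the coefficients.

Lorenzi, Lunardi and Zamboni \cite[Thm.~3.6]{LLZ} proved that $A_p=B_p$ for $p\ge2$, provided the coefficients are periodic in $t$ and differentiable in $x$, $Q$ and $\nabla Q$ are bounded, and $\nabla b$ is bounded from above as a quadratic form. Under a strict dissipativity condition they deduced exponential convergence. They left the case of unbounded $Q$ open; see the discussion after the proof of their theorem. Angiuli, Lorenzi and Lunardi \cite{ALL} removed periodicity and reached every $p\in(1,\infty)$ when $Q$ is independent of $x$ and $b$ is strictly dissipative. Their proof uses hypercontractivity, which makes $A_p$ independent of $p$. For general diffusion coefficients, convergence without a rate is in \cite{LLS}; see also the survey \cite{L}.

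Our first result, Theorem \ref{th:bounded}, gives
\begin{equation}\label{main}
A_p=B_p,\qquad 1<p<\infty,
\end{equation}
without periodicity, differentiability or strict dissipativity. It suffices, for instance, that $Q$ be bounded and uniformly H\"older continuous in $x$, and that
\begin{equation}\label{weak}
\la b(t,x)-b(t,y),x-y\ra\le C(|x-y|+|x-y|^2).
\end{equation}

Our second result is about unbounded diffusion. For a unit vector $e$ let $D_e$ be the space derivative in the direction $e$, and set
\begin{equation}\label{ell}
r_e=\la D_eb,e\ra,\qquad
\ell_p=\sup_{t,\,x,\,|e|=1}\bigg(r_e+\frac{|Q^{-1/2}D_eQ|^2}{4\min\{p-1,1\}}\bigg).
\end{equation}
This number does not exceed the one called $\ell_p$ in \cite{LLZ}, where the strict dissipativity condition is $\ell_2<0$. We show in Theorems \ref{th:poincare} and \ref{th:unbounded} that under this condition the boundedness of $Q$ is superfluous. If $\ell_2<0$ and $\nabla Q$ is bounded, and if some local bounds that are automatic in the periodic case hold uniformly in time, then
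\begin{equation}\label{poincare}
\|\varphi-m_s\varphi\|_{p,s}\le C_p\|\nabla\varphi\|_{p,s},\qquad s\in\R,\ \varphi\in C^1_b(\R^d),
\end{equation}
for every $p\in(1,\infty)$. Consequently \eqref{main} holds, and so does \eqref{Ap} with $\omega=\ell_p$. The theorems also allow unbounded $\nabla Q$, as long as $|D_eQ|\le K|r_e|$. In this generality we need $\ell_{p_0}<\infty$ for some $p_0<\min\{p,2\}$, and we do not know whether this last requirement can be dropped.

One may hope for \eqref{main} with neither boundedness of $Q$ nor strict dissipativity. This is false: for every $p>2$ there are counterexamples with globally Lipschitz coefficients in which $Q$ grows as slowly as we please (Proposition \ref{ex:slow}). The condition $|D_eQ|\le K|r_e|$ cannot be omitted either. Without it one can have $b(x)=-x$, $\gamma_2\le\ell_2<0$, and $\omega_p=0$ for every $p\in[1,\infty)$ (Proposition \ref{ex:nogap}). Finally, \eqref{main} fails for $p=1$ and $p=\infty$.

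The usual semigroup proof of \eqref{poincare} writes the variance of $\varphi$ as an integral of $\la Q\nabla P(t,s)\varphi,\nabla P(t,s)\varphi\ra$, so that its constant contains $\sup|Q|$; see \cite[Prop.~3.9]{LLZ} and \cite{M2}. The inequalities for nonsymmetric operators in \cite{M1,MW} also concern bounded diffusion. We replace the linear evolution by the nonlinear one
\begin{equation}\label{nonlinear}
D_tw=\A(t)w-\frac{p-1}{p}\,w\min_{|a|\le\delta}\big|Q^{1/2}(\nabla\log w-a)\big|^2,\qquad w(s,\cdot)=f^p,
\end{equation}
whose solution is $(P(t,s)f)^p$ for $\delta=0$ and $P(t,s)f^p$ for $\delta=\infty$. For small $\delta>0$ two things happen. The mass lost by $w$ is controlled by $m_s|\nabla f|^p$, whatever the size of $Q$. On the other hand, $w$ must lose a fixed fraction of its mass if $f$ vanishes on a set of measure $1/2$. Together these facts give \eqref{poincare}. The idea that Poincar\'e inequalities are governed by functions with small logarithmic gradient is due to Bobkov and Ledoux \cite{BL}.

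Section \ref{sec:prel} contains the pointwise estimates, Section \ref{sec:as} the main theorems, and Section \ref{sec:ex} the examples.

\subsection*{Notations}
$C_b(\R^d)$ and $C^1_b(\R^d)$ consist of the functions that are bounded and continuous, together with their gradients in the second case. $\mathcal S$ is the set of the smooth, strictly positive functions on $\R^d$ that are constant outside a compact set. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm. Gradients are taken with respect to $x$. We write $p'=p/(p-1)$, $u(t)=u(t,\cdot)$ and $\LL=D_t-\A(t)$. The letters $C$ and $c$ denote positive constants that do not depend on $s$, $t$ or the initial data.

\section{Preliminaries}\label{sec:prel}

\subsection{The evolution operator and the associated diffusion}

The following assumptions are in force throughout.

\begin{hyp}\label{h1}
The coefficients $Q$ and $b$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(\R^{1+d})$ for some $\alpha\in(0,1)$, and $Q$ is symmetric with $Q\ge\eta_0I$, $\eta_0>0$. There are a positive $V\in C^2(\R^d)$ that diverges at infinity and $c_1,c_2>0$ such that $\A(t)V\le c_1-c_2V$ for all $t$.
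\end{hyp}

By \cite{KLL}, for $\varphi\in C_b(\R^d)$ the function $u(t)=P(t,s)\varphi$ is the unique bounded classical solution of $\LL u=0$, $u(s)=\varphi$, and $P(t,s)\varphi(x)$ is the integral of $\varphi$ with respect to a probability measure $p_{t,s,x}$. A tight evolution system of measures exists, and its elements are absolutely continuous \cite[Thm.~5.4, Prop.~5.2]{KLL}. We fix one. By Jensen's inequality $\|P(t,s)\varphi\|_{p,t}\le\|\varphi\|_{p,s}$, so that $[0,\infty)\subset A_p$.

The function $W=V+(c_1+1)(t-s)$ satisfies $\LL W\ge1$. Looking at the maximum of $v-\eps W$, we get the following \emph{maximum principle}. If $v$ is continuous and bounded from above in $[s,t]\times\R^d$, $v(s)\le0$, and $v$ is of class $C^{1,2}$ with $\LL v\le0$ where $v>0$, then $v\le0$.

Given $t\in\R$, let $(X_\tau)_{0\le\tau\le1}$ be the diffusion process with generator $\A(t+1-\tau)$ and initial law $\mu_{t+1}$. It does not explode, because of $V$ (see \cite[Ch.~10]{SV}), and the law of $X_\tau$ is $\mu_{t+1-\tau}$. For $v\in C^{1,2}$, It\^o's formula reads
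\begin{equation}\label{ito}
d\,v(t+1-\tau,X_\tau)=-\LL v\,d\tau+dM_\tau,\qquad d\la M\ra_\tau=2\la Q\nabla v,\nabla v\ra\,d\tau,
\end{equation}
where $M$ is a local martingale with $M_0=0$. If $v$ is bounded and $\LL v\le0$, stopping and monotone convergence give
\begin{equation}\label{mass}
\int_t^{t+1}m_r(-\LL v(r))\,dr=m_tv(t)-m_{t+1}v(t+1).
\end{equation}

\subsection{Smoothing under weak dissipativity}

\begin{hyp}\label{h2}
There are $p_0\in(1,2]$, $\lambda\in(0,\eta_0]$ and a continuous $g:(0,\infty)\to[0,\infty)$, integrable near $0$, such that $\sigma=(Q-\lambda I)^{1/2}$ satisfies
\[
\frac{|\sigma(t,x)-\sigma(t,y)|^2}{p_0-1}+\la b(t,x)-b(t,y),x-y\ra\le|x-y|\,g(|x-y|),\qquad t\in\R,\ x\ne y.
\]
\end{hyp}

For $p_0=2$ this is the condition under which Priola and Wang \cite{PW} proved uniform gradient estimates. We need a pointwise version. To get it we apply the doubling of variables of Porretta and Priola \cite{PP} to a power of the solution.

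\begin{proposition}\label{pr:smooth}
Let Hypothesis \ref{h2} hold.
\begin{enumerate}[\rm (a)]
\item For every $p>p_0$ there is $C$ such that
\begin{equation}\label{smooth}
|\nabla P(t,s)\varphi|^p\le C\,P(t,s)|\varphi|^p,\qquad t\ge s+1,\ \varphi\in C_b(\R^d).
\end{equation}
In particular, $A_p\subset B_p$.
\item For every $R>0$ there are $T,\eps_R>0$ such that $p_{s+T,s,x}$ and $p_{s+T,s,y}$ have a common minorant of mass $\eps_R$, whenever $s\in\R$ and $|x-y|\le R/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1.} Given $R>0$, define $F$ on $[0,R]$ by $F(0)=0$ and
\[
F'(\rho)=\frac1{4\lambda}\int_\rho^R\exp\Big(\frac1{4\lambda}\int_\rho^\tau g\Big)d\tau.
\]
Then $F$ is strictly increasing and concave, and $4\lambda F''+gF'=-1$. Set $T=F(R)$ and $\theta=1/p_0'$. We claim that, if $0\le\varphi\le1$ and $u(t)=P(t,s)\varphi$, then
\begin{equation}\label{lip}
u(t,x)^\theta-u(t,y)^\theta\le F(|x-y|)/T,\qquad t\ge s+T,\ |x-y|\le R.
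\end{equation}
By the evolution law it is enough to consider $t=s+T$. For $\eps>0$ let $w_1=((u-\eps W)^+)^\theta$ and $w_2=(u+\eps W)^\theta$. We show that
\[
w_1(t,x)-w_2(t,y)-\frac{F(|x-y|)+s+T-t}{T}\le0,\qquad s\le t\le s+T,\ |x-y|\le R;
\]
then \eqref{lip} follows as $\eps\to0$.

If this fails, the left-hand side has a positive maximum at some $(t,x,y)$, because $w_1$ has compact support. Since $w_1\le\min\{1,w_2\}$, we have $t>s$ and $0<\rho:=|x-y|<R$. From now on $w_1$ is evaluated at $(t,x)$ and $w_2$ at $(t,y)$. Put $e=(x-y)/\rho$, $\beta=F'(\rho)/T$, $k=1/(p_0-1)\ge1$ and $\Sigma=\sigma(t,x)-\sigma(t,y)$. Then $\nabla w_1=\nabla w_2=\beta e$ and $w_1-w_2\ge F(\rho)/T\ge\beta\rho$. From $\LL(u-\eps W)<0<\LL(u+\eps W)$ we obtain
\begin{equation}\label{doubling}
-\frac1T\le D_tw_1-D_tw_2<\A(t)w_1-\A(t)w_2+k\beta^2\Big(\frac{n_x^2}{w_1}-\frac{n_y^2}{w_2}\Big),
\end{equation}
where $n_z=(\lambda+|\sigma(t,z)e|^2)^{1/2}$. By the Cauchy--Schwarz inequality,
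\[
\frac{n_x^2}{w_1}-\frac{n_y^2}{w_2}\le\frac{(n_x-n_y)^2}{w_1-w_2}\le\frac{|\Sigma e|^2}{\beta\rho}.
\]
At the maximum point, for all $v_1,v_2\in\R^d$ and $v=v_1-v_2$,
\[
\la D^2w_1v_1,v_1\ra-\la D^2w_2v_2,v_2\ra\le\frac{F''(\rho)}T\la v,e\ra^2+\frac\beta\rho\big(|v|^2-\la v,e\ra^2\big).
\]
Let $(e_j)$ be an orthonormal basis with $e_1=e$. We sum this inequality over the pairs $\sqrt\lambda(e,-e)$, $\sqrt\lambda(e_j,e_j)$ for $j\ge2$, and $(\sigma(t,x)e_j,\sigma(t,y)e_j)$ for $j\ge1$. Since $F''\le0$, we find
\[
\A(t)w_1-\A(t)w_2\le\frac{4\lambda F''(\rho)}T+\frac\beta\rho\big(|\Sigma|^2-|\Sigma e|^2+\la b(t,x)-b(t,y),x-y\ra\big).
\]
As $|\Sigma|^2+(k-1)|\Sigma e|^2\le k|\Sigma|^2$, the right-hand side of \eqref{doubling} is at most $(4\lambda F''+gF')/T=-1/T$. This is a contradiction.

\emph{Step 2.} Let $\vartheta=F(R/2)/F(R)<1$. For $|x-y|\le R/2$, \eqref{lip} and the convexity of $\tau\mapsto\tau^{1/\theta}$ give $u(s+T,x)-u(s+T,y)\le1-(1-\vartheta)^{1/\theta}$. Since $\varphi$ is arbitrary, (b) follows.

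Now choose $R$ so small that $T\le1$, and write $P=P(t,s)$ with $t\ge s+1$. By \eqref{lip}, $|\nabla P\psi|\le C(P\psi)^{1/p_0}$ for continuous $\psi$ with $0\le\psi\le1$. To prove \eqref{smooth} we may assume $\varphi\ge0$. Fix $x$ and $\kappa>(P\varphi^p(x))^{1/p}$, and write $\varphi$ as the finite sum
\[
\varphi=\kappa\min\{\varphi/\kappa,1\}+\sum_{j\ge0}2^j\kappa\psi_j,\qquad \psi_j=\min\{(2^{-j}\varphi/\kappa-1)^+,1\}.
\]
We have $P\psi_j(x)\le2^{-jp}$. Hence $|\nabla P\varphi(x)|\le C\kappa(1+\sum_j2^{j(1-p/p_0)})$, which gives \eqref{smooth}. Applying \eqref{smooth} on $[t-1,t]$ to $P(t-1,s)\varphi-m_s\varphi$ and integrating, we get
\begin{equation}\label{AinB}
\|\nabla P(t,s)\varphi\|_{p,t}\le C\|P(t-1,s)\varphi-m_s\varphi\|_{p,t-1},\qquad t\ge s+1,
\end{equation}
so that $A_p\subset B_p$.
\end{proof}

We also need strong convergence, which under other assumptions is in \cite{LLZ,LLS}.

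\begin{corollary}\label{co:strong}
Under Hypothesis \ref{h2}, $\|P(t,s)\varphi-m_s\varphi\|_{p,t}\to0$ as $t\to\infty$, for all $s\in\R$, $\varphi\in C_b(\R^d)$ and $p<\infty$.
\end{corollary}

\begin{proof}
Since $u(t)=P(t,s)\varphi$ is bounded, we may take $p=2$. Let $R,T,\eps_R$ be as in Proposition \ref{pr:smooth}(b), and let $v(t,x)$ be the variance of $u(t-T)$ with respect to $p_{t,t-T,x}$. Then $m_tv(t)=\|u(t-T)\|_{2,t-T}^2-\|u(t)\|_{2,t}^2$ tends to $0$, because $\|u(t)\|_{2,t}$ is nonincreasing. Integration with respect to the common minorant shows that $\eps_R|u(t,x)-u(t,y)|^2\le2v(t,x)+2v(t,y)$ for $|x-y|\le R/2$. Integrating with respect to $\mu_t\otimes\mu_t$, we get
\[
2\|u(t)-m_s\varphi\|_{2,t}^2\le4\eps_R^{-1}m_tv(t)+8\|\varphi\|_\infty^2\,\mu_t(\{|x|>R/4\}).
\]
Let $t\to\infty$, and then $R\to\infty$, using tightness.
\end{proof}

\subsection{A nonlinear auxiliary problem}

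Recall the notation \eqref{ell}.

\begin{hyp}\label{h3}
\begin{enumerate}[\rm (i)]
\item The first order space derivatives of $Q$ and $b$ belong to $C^{\alpha/2,\alpha}_{\rm loc}(\R^{1+d})$. The function $b(\cdot,0)$ is bounded, and $Q$ is bounded in $\R\times B(0,R)$ for every $R$.
\item $\ell_2<0$, and $\ell_{p_0}<\infty$ for some $p_0\in(1,2)$.
\item There is $K>0$ such that $|D_eQ|\le K|r_e|$ in $\R^{1+d}$, for all unit vectors $e$.
\end{enumerate}
\end{hyp}

\begin{remark}\label{rem}
{\rm (a) We have $r_e\le\ell_2$. So, if $\nabla Q$ is bounded and $\ell_2<0$, then (iii) holds, and (ii) holds with every $p_0$.

(b) In \cite{LLZ} it is assumed that $Q\ge\eta I$, $r_e\le r$ and $|D_kq_{ij}|\le\zeta(t)\eta$, and the constant used there is $\ell_p^*=\sup\,(r+d^3\zeta^2\eta/(4\min\{p-1,1\}))$. Since $|D_eQ|\le d^{3/2}\zeta\eta$, we have $\ell_p\le\ell_p^*$. Moreover, (iii) follows from $\ell_2^*<0$ whenever $\inf\zeta>0$.

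(c) The number $\ell_p$ is a convex function of $1/(p-1)$ for $p\in[p_0,2]$. Hence (ii) implies that $\ell_p<0$ for $p$ close to $2$.

(d) Conditions (i) and (ii) imply Hypothesis \ref{h2}, with any $p_1\in(p_0,2]$ in place of $p_0$. Indeed, define $\lambda$ by $(p_1-1)(1-\lambda/\eta_0)=p_0-1$. In a basis where $\sigma$ is diagonal with eigenvalues $\sigma_i$, we have $(D_e\sigma)_{ij}=(D_eQ)_{ij}/(\sigma_i+\sigma_j)$. Since $8(\sigma_i+\sigma_j)^{-2}\le\sigma_i^{-2}+\sigma_j^{-2}$ and $\sigma^2\ge(1-\lambda/\eta_0)Q$, we get $r_e+|D_e\sigma|^2/(p_1-1)\le\ell_{p_0}$. Integration along segments gives the claim, with $g(\rho)=\ell_{p_0}^+\rho$.}
\end{remark}

For $\delta\ge0$ and $\xi\in\R^d$ set $H=\min_{|a|\le\delta}\la Q(\xi-a),\xi-a\ra$. By strong convexity the minimum point $a$ is unique and is a locally Lipschitz function of $(Q,\xi)$. Therefore $H$ is locally of class $C^{1,1}$ in $(Q,\xi)$, and
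\begin{equation}\label{dH}
dH=\la dQ\,y,y\ra+2\la Qy,d\xi\ra,\qquad y:=\xi-a.
\end{equation}
If $|\xi|\le\delta$, then $a=\xi$. So in all cases $|a|\le\min\{\delta,|\xi|\}$. Given a positive function $w$, we use the symbols $H$, $a$, $y$ with $Q=Q(t,x)$ and $\xi=\nabla\log w(t,x)$. The equation in \eqref{nonlinear} becomes
\begin{equation}\label{eqw}
\LL w=-wH/p'.
\end{equation}

The point of the next lemma is that $\phi$ may be negative near the origin.

\begin{lemma}\label{le:bernstein}
Let Hypothesis \ref{h3}{\rm(i)} hold, and let $1<p_1\le p\le2$, $\delta\ge0$. Let $\phi\in C^2(0,\infty)$ satisfy
\[
\phi(\rho)=\rho^p\ \text{ for }\rho>\delta,\qquad \phi'>0,\qquad \rho\phi''\ge(p_1-1)\phi'.
\]
If $w$ is a positive solution of \eqref{eqw} with $w,\nabla w\in C^{1,2}$, then at the points where $\xi\ne0$
\begin{equation}\label{bernstein}
\LL\big(w\,\phi(|\xi|)\big)\le L\,w\,|\xi|\,\phi'(|\xi|),
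\end{equation}
where
\[
L=\sup_{t,\,x,\,|e|=1}\bigg(r_e+2\delta|D_eQ|+\frac{|Q^{-1/2}D_eQ|^2}{4(p_1-1)}\bigg).
\]
\end{lemma}

\begin{proof}
At such a point set $\rho=|\xi|$, $e=\xi/\rho$, $S=D^2\log w$ and $E=D_eQ$, and let $(e_j)$ be an orthonormal basis with $e_1=e$. Differentiating $\LL\log w=\la Q\xi,\xi\ra-H/p'$ and using \eqref{dH}, we get
\[
\la\LL\xi,e\ra=\rho r_e+\tr(ES)+\la E\xi,\xi\ra-\frac1{p'}\la Ey,y\ra+2\la Q(\xi-y/p'),Se\ra.
\]
By the chain rule,
\begin{align*}
\frac1w\LL(w\phi)={}&-\frac\phi{p'}\la Qy,y\ra+\phi'\la\LL\xi,e\ra-2\phi'\la Q\xi,Se\ra\\
&-\phi''\la QSe,Se\ra-\frac{\phi'}\rho\sum_{j\ge2}\la QSe_j,Se_j\ra.
\end{align*}
Put $v_1=Se+\rho y/p$, and $v_j=Se_j$ for $j\ge2$. Either $y=0$, or $\rho>\delta$ and $\phi$ is the $p$-th power near $\rho$. In both cases
\[
\frac\phi{p'}\la Qy,y\ra+\frac{2\phi'}{p'}\la Qy,Se\ra+\phi''\la QSe,Se\ra=\phi''\la Qv_1,v_1\ra.
\]
Since $\tr(ES)=\sum_j\la Ee_j,v_j\ra-\la E\xi,y\ra/p$, it follows that
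\[
\frac1w\LL(w\phi)\le\phi'\bigg[\rho r_e+\sum_{j=1}^d\Big(\la Ee_j,v_j\ra-\frac{p_1-1}\rho\la Qv_j,v_j\ra\Big)+\mathcal R\bigg],
\]
where
\[
\mathcal R=\la E\xi,\xi\ra-\frac1{p'}\la Ey,y\ra-\frac1p\la E\xi,y\ra
=\Big(1+\frac1{p'}\Big)\la E\xi,a\ra-\frac1{p'}\la Ea,a\ra.
\]
By Young's inequality the sum over $j$ is at most $\rho|Q^{-1/2}E|^2/(4(p_1-1))$. Finally $\mathcal R\le2\delta\rho|E|$, because $|a|\le\min\{\delta,\rho\}$ and $p'\ge2$.
\end{proof}

Part (a) of the next proposition is the estimate of \cite[Thm.~2.6]{LLZ}, with the constant \eqref{ell}. Part (b) is our main tool.

\begin{proposition}\label{pr:w}
Let Hypothesis \ref{h3}{\rm(i)--(ii)} hold.
\begin{enumerate}[\rm (a)]
\item For every $p>p_0$,
\begin{equation}\label{graddecay}
|\nabla P(t,s)\varphi|^p\le Ce^{p\ell_p(t-s)}P(t,s)|\varphi|^p,\qquad t\ge s+1,\ \varphi\in C_b(\R^d).
\end{equation}
\item Assume also Hypothesis \ref{h3}{\rm(iii)}, and let $p\in(p_0,2]$. There are $\delta_0>0$ and $\kappa\ge0$, with $\kappa=0$ if $p=2$, such that the following holds for $0<\delta\le\delta_0$. For all $s\in\R$ and $f\in\mathcal S$, problem \eqref{nonlinear} has a classical solution $w$ such that $\inf f^p\le w(t)\le P(t,s)f^p$, $\nabla w$ is bounded on bounded time intervals, and
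\begin{equation}\label{loss}
P(t,s)f^p-w(t)+w(t)|a(t)|^2\le Ce^{\kappa(t-s)}P(t,s)|\nabla f|^p,\qquad t\ge s.
\end{equation}
Here $C$ may depend on $p$ and $\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: choice of $\phi$.} For (a) we may assume $p\le2$, by Jensen's inequality. We take $\delta=0$, $p_1=p$ and $\phi(\rho)=\rho^p$, so that $L=\ell_p$.

For (b), if $p=2$ we first increase $p_0$ so that $\ell_{p_0}<0$, by Remark \ref{rem}(c). Fix $p_1\in(p_0,p)$, and set $\vartheta=(p_0-1)/(p_1-1)$ and $\delta_0=(1-\vartheta)/(2K)$. For $\delta\le\delta_0$ we have $(1-\vartheta)r_e+2\delta|D_eQ|\le0$, whence $L\le\vartheta\ell_{p_0}$. We put $\kappa=2\ell_{p_0}^+\ge2L^+$.

Let $k:[0,\infty)\to[p_1,2]$ be continuous, equal to $2$ near $0$ and to $p$ in $[\delta,\infty)$. Define $\phi$ by
\[
\phi(\delta)=\delta^p,\qquad\phi'(\rho)=p\rho^{p-1}\exp\Big(\int_\rho^\delta\frac{p-k(\tau)}\tau\,d\tau\Big).
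\]
Then $\rho\phi''=(k-1)\phi'$, so Lemma \ref{le:bernstein} applies. Near the origin $\phi(\rho)=\phi(0)+c\rho^2$. Hence \eqref{bernstein} holds also where $\xi=0$, since its left-hand side there is $-2cw\,\tr(Q(D^2\log w)^2)$. If $k$ tends to $p_1$ pointwise in $(0,\delta)$, Fatou's lemma gives $\liminf\int_0^\delta\phi'\ge p\delta^p/p_1>\delta^p$. We can therefore choose $k$ so that
\[
\phi(0)<0.
\]
Put $\phi_0=\phi-\phi(0)$. From $(\rho\phi')'=k\phi'$ and the behavior of $\phi$ at $0$ and at $\infty$, we get
\begin{equation}\label{phi0}
\rho\phi'(\rho)\le2\phi_0(\rho),\qquad c\min\{\rho,\delta\}^2\le\phi_0(\rho)\le C\rho^p.
\end{equation}
These inequalities hold in case (a) too.

\emph{Step 2: construction of $w$.} Let $f\in\mathcal S$. For $z=w^{1/p}$, equation \eqref{eqw} reads
\begin{equation}\label{eqz}
\LL z=\frac1{p'}\max_{|a|\le\delta}\Big(2\la Qa,\nabla z\ra-\frac zp\la Qa,a\ra\Big).
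\end{equation}
For $(t,x)$ in a bounded set, the right-hand side is globally Lipschitz in $(z,\nabla z)$, and it is locally H\"older continuous in $(t,x)$. By the linear theory \cite[Ch.~IV]{LSU} and the contraction principle, for large $n$ equation \eqref{eqz} has a solution $z_n\in C^{1+\alpha/2,2+\alpha}_{\rm loc}([s,\infty)\times\overline{B(0,n)})$ with $z_n(s)=f$ and homogeneous Neumann boundary condition. Positive constants solve \eqref{eqz}, so $\inf f\le z_n\le\sup f$. By \eqref{dH}, the space derivatives of the right-hand side are locally H\"older continuous, so that $\nabla z_n\in C^{1,2}$ in the interior.

Let $w_n=z_n^p$, $\xi_n=\nabla\log w_n$ and
\[
Y_n=w_n\phi(|\xi_n|)+|\phi(0)|\sup f^p\ge w_n\phi_0(|\xi_n|).
\]
By \eqref{bernstein} and \eqref{phi0}, $\LL Y_n\le2L^+Y_n$ where $Y_n>0$. Differentiating the boundary condition tangentially gives $\partial_\nu|\xi_n|^2=-2|\xi_n|^2/n$, and so $\partial_\nu Y_n\le0$. By the classical maximum principle $Y_n$, and hence $\nabla z_n$, is bounded on bounded time intervals, uniformly in $n$.

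By the local $L^q$ and Schauder estimates, a subsequence of $(z_n)$ converges in $C^{1,2}_{\rm loc}([s,\infty)\times\R^d)$ to a solution $z$ of \eqref{eqz} with the same bounds and the same interior regularity. We set $w=z^p$.

\emph{Step 3: proof of {\rm(a)}.} Here $z(t)=P(t,s)f$ and $w\phi(|\xi|)=p^p|\nabla z|^p$. So $\LL|\nabla z|^p\le p\ell_p|\nabla z|^p$ where $\nabla z\neq0$, and the maximum principle gives
\[
|\nabla P(t,s)f|^p\le e^{p\ell_p(t-s)}P(t,s)|\nabla f|^p.
\]
This extends to all $f\in C^1_b(\R^d)$, by adding a constant and approximating $f$ and $\nabla f$ boundedly and locally uniformly. We apply it on $[s+1,t]$ to $f=P(s+1,s)\varphi$. Then \eqref{graddecay} follows from \eqref{smooth}, which holds by Remark \ref{rem}(d).

\emph{Step 4: proof of {\rm(b)}.} Since $\LL w\le0$, we have $w\le P(\cdot,s)f^p$. Consider
\[
Y=w\phi(|\xi|)+|\phi(0)|P(\cdot,s)f^p=w\phi_0(|\xi|)+|\phi(0)|\big(P(\cdot,s)f^p-w\big).
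\]
By \eqref{bernstein} and \eqref{phi0}, $\LL Y\le\kappa Y$ and $Y(s)\le C|\nabla f|^p$. The maximum principle gives $Y(t)\le Ce^{\kappa(t-s)}P(t,s)|\nabla f|^p$. Since $\phi(0)\ne0$ and $|a|^2\le C\phi_0(|\xi|)$, this implies \eqref{loss}.
\end{proof}

\section{Asymptotic behavior}\label{sec:as}

\subsection{Bounded diffusion coefficients}

\begin{theorem}\label{th:bounded}
Let Hypotheses \ref{h1} and \ref{h2} hold, and let $Q$ be bounded. Then $A_p=B_p$ for every $p\in(p_0,\infty)$.

In particular, $A_p=B_p$ for every $p\in(1,\infty)$ if Hypothesis \ref{h1} and \eqref{weak} hold, $Q$ is bounded, and $|Q(t,x)-Q(t,y)|\le\varpi(|x-y|)$ for a continuous $\varpi$ with $\int_0^1\varpi(\rho)^2\rho^{-1}d\rho<\infty$.
\end{theorem}

\begin{proof}
In the situation of the second statement take $\lambda=\eta_0/2$. Then $|\sigma(t,x)-\sigma(t,y)|\le C\varpi(|x-y|)$, and Hypothesis \ref{h2} holds for every $p_0$. So it suffices to prove the first statement. By Proposition \ref{pr:smooth}(a), we only have to show that each negative $\omega\in B_p$ belongs to $A_p$.

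Let $\varphi\in C_b(\R^d)$ with $\|\varphi\|_{p,s}=1$, and set
\[
u(t)=P(t,s)\varphi-m_s\varphi,\qquad E_n=\|u(s+n)\|_{p,s+n},\qquad\theta=\min\{p/2,1\}.
\]
We have $E_n\le2$, and $E_n\to0$ by Corollary \ref{co:strong}. We claim that
\begin{equation}\label{rec}
E_n\le E_{n+1}+Ce^{\theta\omega n}E_{n-1}^{1-\theta},\qquad n\ge1.
\end{equation}

Consider the process $X$ of \eqref{ito} with $t=s+n$, and put $G_\tau=|\nabla u(t+1-\tau,X_\tau)|$. By \eqref{Bp}, $\E G_\tau^p\le N^pe^{p\omega n}$. Since $u(t,X_1)=u(t+1,X_0)+M_1$ and $Q$ is bounded, the Burkholder--Davis--Gundy inequality \cite[Ch.~IV]{RY} gives
\[
E_n\le E_{n+1}+CJ^{1/p},\qquad J=\E\Big(\int_0^1G_\tau^2\,d\tau\Big)^{p/2}.
\]
If $p\ge2$, then $J\le N^pe^{p\omega n}$ by Jensen's inequality, and \eqref{rec} follows.

If $p<2$, let $G^*=\sup_\tau G_\tau$. From $G_\tau^2\le G_\tau^p(G^*)^{2-p}$ and H\"older's inequality,
\[
J\le\Big(\E\int_0^1G_\tau^p\,d\tau\Big)^{p/2}\big(\E(G^*)^p\big)^{1-p/2}.
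\]
Fix $p_1\in(p_0,p)$ and let $v(r)=P(r,t-1)|u(t-1)|^{p_1}$. By \eqref{smooth}, $G_\tau^{p_1}\le Cv(t+1-\tau,X_\tau)$, and the right-hand side is a bounded martingale. Doob's inequality in $L^{p/p_1}$ yields
\[
\E(G^*)^p\le Cm_t\big(v(t)^{p/p_1}\big)\le CE_{n-1}^p.
\]
So \eqref{rec} holds in this case too.

Suppose now that $E_n\le\Lambda e^{\beta n}$ for all $n\ge0$, for some $\beta\in[\omega,0]$. Set $\tilde\beta=\theta\omega+(1-\theta)\beta\in[\omega,\theta\omega]$. Summing \eqref{rec} from $n$ to $\infty$, we get
\[
E_n\le C_*\Lambda^{1-\theta}e^{\tilde\beta n}\quad(n\ge1),\qquad C_*=\frac{Ce^{|\omega|}}{1-e^{\theta\omega}}.
\]
Choose $\Lambda=\max\{2,C_*^{1/\theta}\}$. The bound $E_n\le\Lambda e^{\beta n}$ holds for $\beta=0$, and it passes from $\beta$ to $\tilde\beta$ with the same $\Lambda$. The iterates of $\beta\mapsto\tilde\beta$ converge to $\omega$, so $E_n\le\Lambda e^{\omega n}$. Since $\|u(t)\|_{p,t}$ is nonincreasing, \eqref{Ap} holds with $M=\Lambda e^{|\omega|}$.
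\end{proof}

\subsection{Poincar\'e inequalities}

Estimate \eqref{loss} bounds $w$ from below. The next lemma bounds it from above. We set $U(x)=(1+|x|^2)^{1/2}$.

\begin{lemma}\label{le:upper}
Let Hypothesis \ref{h3} hold. There are $\delta_1,c_0,C_0>0$ such that $m_tU\le C_0$ for all $t$, and such that the following is true. Let $w$ be as in Proposition \ref{pr:w}{\rm(b)}, with $\delta\le\delta_1$, and let $h\in C_b(\R^d)$ with $1/4\le h\le1$. Then, for $t\ge s$,
\begin{equation}\label{upper}
w(t)\le\Big(P(t,s)h+C_0\delta\big(1+e^{-c_0(t-s)}U\big)\Big)^{p-1}P(t,s)(f^ph^{1-p}).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Write $x=|x|e$ and set
\[
\beta(t,x)=\la b(t,0)-b(t,x),e\ra=\int_0^{|x|}|r_e(t,\tau e)|\,d\tau.
\]
Then $\beta\ge|\ell_2||x|$, and $|Q(t,x)|\le|Q(t,0)|+K\beta$. Hence $\beta\ge c(U+|Q|)-C$, and
\[
\A(t)U\le\frac{\sqrt d\,|Q|}U+C-c\,\frac{|x|}U(U+|Q|).
\]
Since $Q$ is bounded in $\R\times B(0,R)$ for every $R$, there are $\delta_1\in(0,1]$, $c_0\in(0,|\ell_2|]$ and $C_1>0$ such that
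\[
\A(t)U+2\delta_1|Q|\le C_1-c_0(U+|Q|).
\]
Consequently $\mathcal V=e^{-c_0(t-s)}U+(C_1/c_0)(1-e^{-c_0(t-s)})$ satisfies
\begin{equation}\label{calV}
\LL\mathcal V-2\la Qa,\nabla\mathcal V\ra\ge c_0e^{-c_0(t-s)}|Q|\qquad\text{whenever }|a|\le\delta_1.
\end{equation}
In particular $\LL\mathcal V\ge0$, and the maximum principle gives $P(t,s)\min\{U,n\}\le\min\{\mathcal V(t),n\}$. We integrate with respect to $\mu_t$ and let $t\to\infty$, using tightness, and then $n\to\infty$. This gives $m_sU\le C_1/c_0$.

\emph{Step 2.} Let $v(t)=P(t,s)h$ and $\Gamma=|Q^{1/2}\nabla v|$. Since $|1-2\delta v|\le1$ and $|a|\le\delta$,
\begin{align*}
\LL(v-\delta v^2)-2\la Qa,\nabla(v-\delta v^2)\ra&\ge2\delta\big(\Gamma^2-|Q|^{1/2}\Gamma\big)\\
&\ge-2\delta|Q|\min\{1,|\nabla v|\}\ge-C_2\delta e^{-c_0(t-s)}|Q|.
\end{align*}
In the last step we used \eqref{graddecay} with $p=2$. By \eqref{calV}, the function
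\[
k=v+\delta(1-v^2)+(C_2/c_0)\delta\,\mathcal V
\]
satisfies $\LL k\ge2\la Qa,\nabla k\ra$. Moreover $k\ge1/4$ and $k(s)\ge h$.

\emph{Step 3.} Let $Z=wk^{1-p}$ and $\psi=\nabla\log k$, and write $Q[\xi]=\la Q\xi,\xi\ra$. We have $\LL\log w=Q[\xi]-Q[y]/p'$ and $\LL\log k\ge Q[\psi]+2\la Qa,\psi\ra$. Therefore
\begin{align*}
\frac{\LL Z}Z&=\LL\log Z-Q[\xi-(p-1)\psi]\\
&\le-\frac1{p'}Q[y]+2(p-1)\la Qy,\psi\ra-p(p-1)Q[\psi]=-\frac1{p'}Q[y-p\psi]\le0.
\end{align*}
Since $Z$ is bounded and $Z(s)\le f^ph^{1-p}$, the maximum principle gives $w(t)\le k(t)^{p-1}P(t,s)(f^ph^{1-p})$. This implies \eqref{upper}.
\end{proof}

\begin{theorem}\label{th:poincare}
Let Hypotheses \ref{h1} and \ref{h3} hold. Then the Poincar\'e inequality \eqref{poincare} holds for every $p\in(p_0,\infty)$, with a constant independent of $s$.
\end{theorem}

\begin{proof}
We show that
\begin{equation}\label{half}
m_sf^p\le C\,m_s|\nabla f|^p
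\end{equation}
for every bounded Lipschitz $f\ge0$ with $\mu_s(\{f>0\})\le1/2$. Applying this to $(\varphi-\mathfrak m)^\pm$, where $\mathfrak m$ is a median of $\varphi$, and using $\|\varphi-m_s\varphi\|_{p,s}\le2\|\varphi-\mathfrak m\|_{p,s}$, we obtain \eqref{poincare}. For $p>2$, \eqref{half} follows from the case $p=2$ applied to $f^{p/2}$, and from H\"older's inequality. So let $p\in(p_0,2]$.

\emph{Step 1: a reduction.} It is enough to prove that
\begin{equation}\label{star}
m_sf^p\le C\,m_s|\nabla f|^p+\Big(m_sh+\frac18\Big)^{p-1}m_s(f^ph^{1-p})
\end{equation}
for $f\in\mathcal S$ and continuous $h$ with $1/4\le h\le1$. Indeed, $\mu_s$ is absolutely continuous, so by dominated convergence \eqref{star} extends to bounded Lipschitz $f\ge0$ and to Borel $h$. If $\mu_s(\{f>0\})\le1/2$, take $h=1$ in $\{f>0\}$ and $h=1/4$ elsewhere. The last term in \eqref{star} is then at most $(3/4)^{p-1}m_sf^p$, and \eqref{half} follows.

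Fix a positive $\delta\le\min\{\delta_0,\delta_1\}$ with $C_0(1+C_0)\delta\le1/8$, and let $w$ be given by Proposition \ref{pr:w}(b).

\emph{Step 2: $p=2$.} For $\psi\in C_b(\R^d)$, \eqref{graddecay} gives
\[
|P(t,s)\psi(0)-m_s\psi|\le\|\nabla P(t,s)\psi\|_\infty\,m_tU\to0\qquad\text{as }t\to\infty.
\]
Since $\kappa=0$, \eqref{loss} yields $P(t,s)f^2\le CP(t,s)|\nabla f|^2+w(t)$. We insert \eqref{upper}, evaluate at $x=0$ and let $t\to\infty$. The result is \eqref{star}.

\emph{Step 3: $p<2$.} Set $\mathcal E=m_s|\nabla f|^p$. Integrating \eqref{loss}, we get
\begin{equation}\label{intloss}
m_sf^p-m_tw(t)\le C\mathcal E,\qquad m_t\big(w(t)|a(t)|^2\big)\le C\mathcal E,\qquad s\le t\le s+1.
\end{equation}
By \eqref{mass}, \eqref{eqw} and the first of these inequalities, there is $t\in(s,s+1)$ with $m_t(wH)\le C\mathcal E$. Since $|\xi|^2\le2|a|^2+2H/\eta_0$, at this time $t$ we have
\[
m_t|\nabla\sqrt w|^2=\tfrac14m_t(w|\xi|^2)\le C\mathcal E.
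\]
By Step 2, the Poincar\'e inequality with exponent $2$ holds for $\mu_t$. We apply it to $\sqrt{w(t)}\in C^1_b(\R^d)$, and use \eqref{intloss}:
\[
m_sf^p\le m_tw+C\mathcal E\le(m_t\sqrt w)^2+C\mathcal E.
\]
Finally, \eqref{upper}, the Cauchy--Schwarz inequality and the concavity of $\tau\mapsto\tau^{p-1}$ give
\[
(m_t\sqrt w)^2\le\big(m_sh+C_0(1+C_0)\delta\big)^{p-1}m_s(f^ph^{1-p}),
\]
and \eqref{star} follows.
\end{proof}

\subsection{Unbounded diffusion coefficients}

\begin{theorem}\label{th:unbounded}
Let Hypotheses \ref{h1} and \ref{h3} hold, and let $p\in(p_0,\infty)$. Then, for $t\ge s+1$ and $\varphi\in C_b(\R^d)$,
\[
c\,\|P(t,s)\varphi-m_s\varphi\|_{p,t}\le\|\nabla P(t,s)\varphi\|_{p,t}\le C\|P(t-1,s)\varphi-m_s\varphi\|_{p,t-1}.
\]
Consequently $A_p=B_p$, and there is $M_p$ such that
\begin{equation}\label{exp}
\|P(t,s)\varphi-m_s\varphi\|_{p,t}\le M_pe^{\ell_p(t-s)}\|\varphi\|_{p,s},\qquad t>s,\ \varphi\in L^p(\R^d,\mu_s).
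\end{equation}
If $\nabla Q$ is bounded, Hypothesis \ref{h3}{\rm(ii)--(iii)} reduces to $\ell_2<0$, and the conclusions hold for every $p\in(1,\infty)$.
\end{theorem}

\begin{proof}
By \eqref{graddecay}, $P(t,s)\varphi\in C^1_b(\R^d)$, so the first inequality follows from Theorem \ref{th:poincare}. The second is \eqref{AinB}, which holds by Remark \ref{rem}(d). Hence $A_p=B_p$. Integrating \eqref{graddecay} gives $\ell_p\in B_p$, and \eqref{exp} follows by density. The last statement is Remark \ref{rem}(a).
\end{proof}

The next corollary extends \cite[Cors.~3.7, 3.8]{LLZ} to unbounded $Q$. For $T$-periodic coefficients we take the periodic system of measures. As in \cite{LLZ}, $G_p$ denotes the generator of the evolution semigroup, which is the realization of $\A(t)-D_t$ in the $L^p$ space of $T$-periodic functions with respect to $T^{-1}\mu_t(dx)\,dt$.

\begin{corollary}
Let Hypotheses \ref{h1} and \ref{h3} hold. Then $\omega_p\le\ell_2$ for $2\le p<\infty$, and $\omega_p\le2\ell_2/p'$ for $1<p<2$. If the coefficients are $T$-periodic, then for every $p\in(1,\infty)$ the spectrum of $G_p$ consists of the simple eigenvalues $2\pi ik/T$, $k\in\Z$, and of a subset of $\{{\rm Re}\,\lambda\le\omega_p\}$.
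\end{corollary}

\begin{proof}
The bounds follow from \eqref{exp}, by interpolation between $L^1$ and $L^2$ if $p<2$. In the periodic case $G_p$ splits into its part in the functions independent of $x$, which is $-D_t$, and its part in the functions with zero spatial means. By \cite[Thm.~3.2]{LLZ}, which states that \eqref{Ap} is equivalent to the same bound for the semigroup generated by the second part, that semigroup has growth bound $\omega_p$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Operators with unbounded diffusion}

Assume that the coefficients are time periodic and smooth, that $Q\ge\eta_0I$, and that for some $\beta>0$
\[
\la\nabla b(t,x)\xi,\xi\ra\le-\beta|\xi|^2,\qquad\sup_{t,\,x,\,|e|=1}|D_eQ|^2<4\eta_0\beta.
\]
Then $\ell_2<0$, and $V=U$ is a Lyapunov function by Step 1 of the proof of Lemma \ref{le:upper}. Theorems \ref{th:poincare} and \ref{th:unbounded} apply for all $p\in(1,\infty)$. The eigenvalues of $Q$ may grow linearly, and need not be comparable with each other.

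Faster growth is allowed if the drift is stronger. For $Q=U^kI$ and $b=-\beta U^mx$, with $k\ge1$ and $m\ge k-1$, we have $r_e\le-\beta U^m$, $|D_eQ|\le CU^{k-1}$ and $|Q^{-1/2}D_eQ|^2\le CU^{k-2}$. So Hypothesis \ref{h3} holds with every $p_0$ if $\beta$ is large.

\subsection{The exponents $p=1$ and $p=\infty$}

Let $\A=D^2-xD$ in $\R$, so that $\mu_t$ is the standard Gaussian measure. Then $-1\in B_\infty$, whereas $A_\infty=[0,\infty)$, as one sees by taking $\varphi=\tanh$ and letting $x\to\infty$. The functions $\varphi_\lambda(x)=e^{\lambda x-\lambda^2/2}$ have norm $1$ in $L^1$, and $P(t,0)\varphi_\lambda=\varphi_{\lambda e^{-t}}$ has a derivative of norm $|\lambda|e^{-t}$. Hence $B_1=\varnothing\ne A_1$. So the range of $p$ in \eqref{main} is optimal.

\subsection{Slowly growing diffusion}

The following operators satisfy all the assumptions of \cite[Thm.~3.6]{LLZ} and of Theorem \ref{th:bounded}, except for the boundedness of $Q$.

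\begin{proposition}\label{ex:slow}
Let $2<p<\infty$, and let $h:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is an operator $\A=q(x)D^2+b(x)D$ in $\R$, with smooth and globally Lipschitz coefficients, that satisfies Hypothesis \ref{h1} and
\[
1\le q(x)\le h(|x|),\qquad\gamma_p<\omega_p.
\]
\end{proposition}

\begin{proof}
Fix $\eps>0$ with $1/4-\eps>1/(pp')$. Let $G$ be smooth, odd, and concave in $[0,\infty)$, with $0\le G'\le1/2$, $G(\tau)=\tau/2$ in $[0,1]$ and $G(p)=1$. Let $\Psi$ be smooth and odd, with $1\le\Psi'(y)\le h(|y|)^{1/2}$, $\Psi'(y)\to\infty$ as $|y|\to\infty$, and $\Psi''$, $\Psi'''$ bounded.

Choose a smooth odd function $\beta$, with bounded derivatives of all orders, as follows. In $[0,1]$, $\beta(y)=y$. In $[1,\infty)$, $1\le\beta\le p$ and $\beta'\ge-\eps$. In $[p+1,\infty)$, $\beta=p$ outside a sequence of disjoint intervals of lengths $n+C$, the $n$-th of which contains an interval $[y_n,y_n+n]$ where $\beta=1$. The even function
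\[
\Theta(y)=\int_0^y\big(G(\beta)-\beta/p\big)
\]
is nonnegative, and its derivative is bounded and vanishes where $\beta=p$. So we can place the intervals so far apart that $e^\Theta\le C\Psi'$.

Let $\mathcal B=D_y^2-\beta D_y$, with semigroup $S(t)$ and invariant measure $\mu$ proportional to $\exp(-\int_0^y\beta)\,dy$. It has the Lyapunov function $\cosh(y/2)$. We let $\A$ be the operator $\mathcal B$ written in the variable $x=\Psi(y)$. Then $q=(\Psi')^2$ and $b=\Psi''-\beta\Psi'$. The derivatives $D_xq=2\Psi''$ and $D_xb=(\Psi'''-\beta\Psi'')/\Psi'-\beta'$ are bounded, and $q\le h(|y|)\le h(|x|)$. Below, $\|\cdot\|_p$ is the norm of $L^p(\R,\mu)$.

To estimate $\omega_p$, take $0\ne\chi\in C_c^\infty(0,1)$ and $f_n(y)=e^{y/p}\chi((y-y_n)/n)$. Then $\|\mathcal Bf_n+f_n/(pp')\|_p\le C\|f_n\|_p/n$, so that $\|S(t)f_n-e^{-t/(pp')}f_n\|_p\le Ct\|f_n\|_p/n$. By H\"older's inequality the mean of $f_n$ is $o(\|f_n\|_p)$. Letting $n\to\infty$ we find $\omega_p\ge-1/(pp')$.

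To estimate $\gamma_p$, let $\varphi\in C_b(\R)$, $\Gamma(y)=\int_0^yG(\beta)$ and $z=e^{-\Gamma}D_yS(t)\varphi$. For $t\ge1$, $z$ is a bounded solution of
\[
D_tz=z''+(2\Gamma'-\beta)z'+\big(\Gamma''+(\Gamma')^2-\beta\Gamma'-\beta'\big)z.
\]
The coefficients are bounded with all their derivatives. So the norm of $z$ in $L^p(\R,dy)$ grows at an exponential rate not exceeding the supremum of
\[
\Gamma''+(\Gamma')^2-\beta\Gamma'-\beta'-\frac{2\Gamma''-\beta'}p
=-G(\beta)\big(\beta-G(\beta)\big)-\beta'\Big[\frac1{p'}-\Big(1-\frac2p\Big)G'(\beta)\Big].
\]
The square bracket lies in $[1/2,1]$. Hence this expression is at most $-1/2$ for $|y|\le1$, and at most $-1/4+\eps$ for $|y|\ge1$. Up to a constant factor, the norm of $z$ is $\|e^{-\Theta}D_yS(t)\varphi\|_p$. Using $1/\Psi'\le Ce^{-\Theta}\le C$, and \eqref{smooth} for $\mathcal B$, we get
\[
\|(\Psi')^{-1}D_yS(t)\varphi\|_p\le Ce^{(\eps-1/4)t}\|D_yS(1)\varphi\|_p\le Ce^{(\eps-1/4)t}\|\varphi\|_p,\qquad t\ge1.
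\]
Since $D_x=(\Psi')^{-1}D_y$, this gives $\gamma_p\le\eps-1/4<\omega_p$.
\end{proof}

\subsection{Gradient decay without exponential convergence}

Let $0\ne\chi\in C_c^\infty(1,2)$ with $|\chi'|\le1$, let $R_n=2^{4^n}$, and set $\psi(x)=\sum_{n\ge1}R_n\chi(x/R_n)$. In $\R^2$, with coordinates $(x,y)$, consider
\begin{equation}\label{2d}
\A=\Big(1+\frac{x^2}4\Big)D_{xx}+\Big(1+\frac{\psi(x)^2}4\Big)D_{yy}-xD_x-yD_y.
\end{equation}

\begin{proposition}\label{ex:nogap}
The operator \eqref{2d} satisfies Hypothesis \ref{h1}, and Hypothesis \ref{h3}{\rm(i)--(ii)} with every $p_0$. We have $\gamma_p\le\ell_2\le-1/2$ for $2\le p<\infty$, but $\omega_p=0$ for every $p\in[1,\infty)$.
\end{proposition}

\begin{proof}
We have $|\psi'|\le1$ and $|\psi(x)|\le|x|$. So $V=1+x^2+y^2$ satisfies $\A V\le5-V$, and $V$ is integrable with respect to the invariant measure $\mu$. Moreover $r_e=-1$ and $|Q^{-1/2}D_eQ|^2\le2$. This gives the assertions on $\ell_p$, and the one on $\gamma_p$ follows from Proposition \ref{pr:w}(a).

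Let $(X,Y)$ be the stationary diffusion generated by $\A$. Then $X$ is itself a diffusion, and $X_t$ has density $c(1+x^2/4)^{-3}$. Conditionally on $X$ and $Y_0$, the variable $Y_t$ is Gaussian with mean $e^{-t}Y_0$ and variance
\[
S_t=\int_0^te^{-2(t-\tau)}\big(2+\psi(X_\tau)^2/2\big)\,d\tau.
\]
Put $\pi(\rho)=\mu(\{|y|>\rho\})$. Fix $k\in(9/2,5)$, and let $R=R_n$ with $n$ large. The function $(1+x^2)^{k/2}$ is $\mu$-integrable, and $\A(1+x^2)^{k/2}\le C$. By optional stopping,
\begin{equation}\label{hit}
\PP\Big(\sup_{\tau\le t}X_\tau\ge R\Big)\le C(1+t)R^{-k}.
\end{equation}

Take first $t=3\log R$. Outside the event in \eqref{hit} we have $|\psi(X_\tau)|\le R_{n-1}=R^{1/4}$, and so $S_t\le R^{1/2}$. Also $\PP(e^{-t}|Y_0|>1)\le CR^{-6}$. By the Gaussian tail bound,
\[
\pi(R^{1/2})\le CR^{-k}\log R.
\]
Next, let $Z=\int_0^1\chi(X_\tau/R)^2d\tau\in[0,1]$. We have $\E Z\ge cR^{-5}$, and $\PP(Z>0)\le CR^{-k}$ by \eqref{hit}. Therefore
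\[
\PP(Z\ge R^{-1/2})\ge\E Z-R^{-1/2}\,\PP(Z>0)\ge cR^{-5}.
\]
On this event $S_1\ge cR^2Z\ge cR^{3/2}$. Hence
\[
\pi(R^{3/4})\ge cR^{-5}.
\]

Now let $\omega\in A_p$. By density, \eqref{Ap} holds for the characteristic function $\varphi$ of $\{|y|>R^{1/2}\}$. Its mean is at most $1/4$. For $t=\frac14\log R$, the symmetry of the Gaussian law gives $P(t,0)\varphi\ge1/2$ in $\{|y|>R^{3/4}\}$. Thus
\[
cR^{-5}\le4^{-p}\pi(R^{3/4})\le M^pR^{p\omega/4}\pi(R^{1/2})\le CR^{p\omega/4-k}\log R.
\]
Letting $n\to\infty$ we get $p\omega/4\ge k-5$. Letting $k\to5$ we conclude that $\omega\ge0$.
\end{proof}

\end{document}
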